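\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\PMCG}{PMCG}
\newcommand{\Gbar}{\overline{\PMCG_c(S)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\cI}{\mathcal{I}}

\title{An elementary proof that big pure mapping class groups are not perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

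\begin{abstract}
We give a short proof of Domat's theorem that, on every infinite-type surface, the closure of the group of compactly supported mapping classes is not perfect. A direct count of nested sets of arcs replaces the projection complexes, quasi-trees and WWPD elements of the original argument, and the Loch Ness monster needs no separate treatment. The same count produces the direct summand $\oplus_{2^{\aleph_0}}\Q$ in the abelianization of this group and in that of the Torelli group.
\end{abstract}

\section{Introduction}

Let $S$ be a surface of infinite type, meaning that $\pi_1(S)$ is not finitely generated. Its mapping class group $\MCG(S)$ contains the pure mapping class group $\PMCG(S)$, whose elements fix every end, and this in turn contains the group $\PMCG_c(S)$ of compactly supported classes. For a closed surface of genus at least $3$, Powell \cite{Pow78} showed that every mapping class is a product of commutators. Domat \cite{Dom22}, with an appendix written jointly with Dickmann, showed that this fails for limits of compactly supported classes. The purpose of this paper is to give a simpler proof of that result.

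\begin{introthm}[Domat, Dickmann--Domat]\label{thmA}
For every infinite-type surface $S$, the group $\Gbar$ is not perfect.
\end{introthm}

When at most one end of $S$ is accumulated by genus, Patel and Vlamis \cite{PV18} proved that $\PMCG(S)=\Gbar$. In all other cases Aramayona, Patel and Vlamis \cite{APV20} proved that $\PMCG(S)$ surjects onto $\Z$. So, as observed in \cite{Dom22}, Theorem~\ref{thmA} has the following consequence.

\begin{introthm}[Domat]\label{thmB}
For every infinite-type surface $S$, the group $\PMCG(S)$ is not perfect.
\end{introthm}

With the lantern relation as the only further topological input, we also recover the finer statement about the abelianization, together with its analogue for the Torelli group $\cI(S)$.

\begin{introthm}[Domat, Dickmann--Domat]\label{thmC}
For every infinite-type surface $S$, the group $H_1(\Gbar;\Z)$ is the direct sum of $\oplus_{2^{\aleph_0}}\Q$ and a group whose divisible subgroups are all torsion.
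\end{introthm}

\begin{introthm}[Domat, Dickmann--Domat]\label{thmD}
Theorem~\ref{thmC} also holds with $\cI(S)$ in place of $\Gbar$.
\end{introthm}

The proof of Theorem~\ref{thmA} in \cite{Dom22} builds actions on quasi-trees from the projection complexes of \cite{BBF15}, shows that Dehn twists are WWPD elements for these actions, and applies the quasimorphisms of \cite{BBF16}. The Loch Ness monster, which has one end and no boundary, is then handled by an infinite-type Birman exact sequence and a cardinality argument. Theorems~\ref{thmC} and~\ref{thmD} use in addition the hyperbolicity of curve graphs and the WPD property of pseudo-Anosov maps. The later papers \cite{MT21,PW22,BDR24} take these results or this construction as input, and we know of no other proof.

Our proof uses none of these tools. Beyond textbook surface topology, it needs only to know when two chords of a disk cross. It treats all surfaces at once, and it gives explicit elements outside the commutator subgroup on the Loch Ness monster too.

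Several ideas come from earlier work. The plan of detecting an infinite product of twists by quasimorphisms of uniformly bounded defect is Domat's, as is the use of a curve whose translates all cross one another. Adding a marked point is the idea of Dickmann and Domat. Our walls and chains are a set-theoretic form of Bowditch's annulus systems \cite{Bow98}, which were designed to build hyperbolic spaces; see also \cite{BF10} and the systems of walls in \cite{PZ24}. Subtracting a backward count from a forward count goes back to Brooks \cite{Bro81}, and a version for half-spaces in cube complexes appears in \cite{FFT19}. What we add is the observation that twisting numbers define walls that never cross, and that this alone makes the count a quasimorphism, with no space to construct.

\tableofcontents

\section{Outline}

As in \cite{Dom22}, we consider $f=\prod_j T_{\gamma_j}^{\,j}$ for separating curves $\gamma_j$ that run off to infinity. Suppose that $f$ is a product of $k$ commutators, and approximate their entries by compactly supported maps. For each large $j$ this gives a product of $k$ commutators on a finite-type surface $\Sigma$ that twists $j$ times about $\gamma_j$. Removing one point ensures that $\gamma_j$ separates two punctures $p$ and $q$ of $\Sigma$. We will show that this forces $j\le 324k$, whatever $\Sigma$ is, which is absurd for large $j$.

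Every arc from $p$ to $q$ has a twisting number about each translate $Y$ of $\gamma_j$. A wall consists of two sets of arcs: those whose twisting about $Y$ is below some level, and those for which it is well above that level. We count nested walls on the way from an arc $a$ to an arc $b$, and subtract the count from $b$ to $a$. Since walls do not cross, these signed counts nearly cancel around any triangle.

Section 3 lists the standard facts that we use. Section 4 builds the walls, Section 5 counts them, and Section 6 deduces Theorem~\ref{thmA}. Sections 7 and 8 prove Theorems~\ref{thmC} and~\ref{thmD}. We do not revisit the results of \cite{Dom22} on the Johnson homomorphism or on products of arbitrary pseudo-Anosov maps.

\section{Background}

Surfaces are connected, oriented and second countable, with compact and possibly empty boundary. Homeomorphisms preserve orientation and fix the boundary pointwise. A \textbf{curve} is an essential, nonperipheral simple closed curve, and $i(\cdot,\cdot)$ is geometric intersection number. Dehn twists turn to the left. From now on $G=\Gbar$, the closure being taken in the quotient of the compact-open topology.

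\subsection{Surface topology}

We use the following three facts.

\begin{enumerate}
\item[(S1)] If a homeomorphism $u$ represents an element of $G$ and $C\subset S$ is compact, then some compactly supported homeomorphism agrees with $u$ on $C$.
\item[(S2)] If two isotopic curves are disjoint from a curve $\eta$ and are not isotopic to $\eta$, then they are isotopic in the complement of $\eta$ \cite[Lemma 3.16]{FM12}.
\item[(S3)] If $\gamma$ is separating and $i(\gamma,\beta)=2$, then a regular neighborhood of $\gamma\cup\beta$ is a four-holed sphere. It contains a curve $\delta$ such that $T_\gamma T_\beta T_\delta$ is the product of the twists about its four boundary components. This is the lantern relation \cite[Section 5.1]{FM12}, and it is not needed for Theorem~\ref{thmA}.
\end{enumerate}

Fact (S1) is the usual description of the closure. To see it, enlarge $C$ to contain $\partial S$. The classes that can be represented by the identity on a given compact neighborhood of $C$ form an open subgroup. So there is a compactly supported $e$ such that $e^{-1}u$ is isotopic to a map that is the identity near $C$. The isotopy extension theorem \cite{EK71} gives a compactly supported $e'$ that agrees with $e^{-1}u$ on $C$, and we take $ee'$.

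\subsection{The circle at infinity}

Let $\Sigma$ be a finite-type surface without boundary and with $\chi(\Sigma)<0$, and give it a complete hyperbolic metric of finite area. Curves, and simple arcs joining distinct punctures, have unique geodesic representatives, and these realize intersection numbers. On such a surface we always use these representatives, and we say that two of them \textbf{cross} if their intersection number is positive.

A lift to $\Hyp$ of a homeomorphism $g$ extends to an orientation-preserving homeomorphism of the circle $\partial\Hyp$. It sends the endpoints of a lift of a curve or arc $b$ to the endpoints of a lift of $gb$. See \cite[Chapters 1 and 8]{FM12}.

\subsection{Quasimorphisms}

A real function $F$ on a group is an \textbf{antisymmetric quasimorphism of defect at most $D$} if $F(g^{-1})=-F(g)$ and $|F(gh)-F(g)-F(h)|\le D$ for all $g,h$. A product $g$ of $k\ge1$ commutators $[u,v]=uvu^{-1}v^{-1}$ is a word in $4k$ letters whose values under $F$ cancel in pairs. Therefore
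\begin{equation}\label{eq:comm}
|F(g)|\le(4k-1)D.
\end{equation}

\section{Building walls}\label{sec:walls}

In this section and the next, $\Sigma$ is a finite-area hyperbolic surface and $\gamma$ is a curve that separates a puncture $p$ from a puncture $q$. An \textbf{arc} is a simple geodesic from $p$ to $q$, and $X$ is the set of arcs. Let $\Yb$ be the orbit of $\gamma$ under $\PMCG(\Sigma)$. Each $Y\in\Yb$ separates $p$ from $q$, so it crosses every arc. We orient $Y$ so that $p$ is on its left.

\begin{lemma}\label{lem:cross}
Any two distinct curves $Y,Z\in\Yb$ cross.
\end{lemma}

\begin{proof}
The left sides of $Y$ and $Z$ are homeomorphic, so they have equal area by Gauss--Bonnet, and so do the right sides. Suppose that $Z$ is disjoint from $Y$ and lies, say, to its right. The union of $Y$ and its left side is connected, misses $Z$ and reaches $p$, so it lies in the open left side of $Z$. The left side of $Z$ then has strictly larger area than that of $Y$, a contradiction.
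\end{proof}

Let $Y\in\Yb$. Choose a lift $\tilde Y\subset\Hyp$, and let $y$ be the generator of its stabilizer in the deck group that translates it forward. The endpoints of $\tilde Y$ cut $\partial\Hyp$ into two open intervals, which we call the \textbf{left line} and the \textbf{right line}. Identify each with $\R$ by any homeomorphism under which $y$ acts as $t\mapsto t+1$. A geodesic crossing $\tilde Y$ has a left endpoint $u$ and a right endpoint $v$, and its \textbf{slope} is $v-u$.

\begin{definition}
For every curve or arc $b$ that crosses $Y$, choose a lift $\tilde b$ that crosses $\tilde Y$, and let $\tau(b)$ be its slope. Any function $\tau$ obtained from such choices of lifts and coordinates is a \textbf{twist function at $Y$}.
\end{definition}

Shifting one coordinate shows that $\tau$ plus a constant is again a twist function at $Y$. Transporting all the choices by a lift of $g\in\PMCG(\Sigma)$ shows that $\tau\circ g^{-1}$ is a twist function at $gY$. All our estimates come from two observations.

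\begin{enumerate}
\item[(O1)] The geodesic with endpoints $(u,v)$ crosses the one with endpoints $(u'+\ell,v'+\ell)$ exactly when $\ell$ lies strictly between $u-u'$ and $v-v'$. So if the slopes of two geodesics differ by more than an integer $m$, then each crosses $m$ consecutive $\langle y\rangle$-translates of the other. In particular, the slopes of two lifts of the same simple geodesic differ by at most $1$.
\item[(O2)] An increasing homeomorphism of $\R$ that commutes with $t\mapsto t+1$ changes each difference $s-t$ by at most $1$. Indeed, it preserves the inequalities $t+\ell\le s\le t+\ell+1$ for $\ell\in\Z$.
\end{enumerate}

The next lemma gives signed versions of familiar properties of annular projections \cite{MM00}. Part (iii) is the annular case of Behrstock's inequality \cite{Beh06}, and its proof is in the spirit of Leininger's argument recorded in \cite{Man10}.

\begin{lemma}\label{lem:twist}
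Let $\tau$ be a twist function at $Y\in\Yb$, let $a$ be an arc, and let $b$ be a curve or arc crossing $Y$.
\begin{enumerate}[(i)]
\item $|\tau(a)-\tau(b)|\le i(a,b)+1$.
\item If $\sigma$ is another twist function at $Y$, then $\tau(a)-\tau(b)$ and $\sigma(a)-\sigma(b)$ differ by at most $4$.
\item If $\sigma$ is a twist function at $Z\in\Yb$ with $Z\ne Y$, then $|\tau(a)-\tau(Z)|\le4$ or $|\sigma(a)-\sigma(Y)|\le4$.
\item Let $\delta$ be a curve that does not cross $Y$. Put $\varepsilon=1$ if $\delta=Y$ and $\varepsilon=0$ otherwise. Then $|\tau(T_\delta^nb)-\tau(b)-\varepsilon n|\le3$ for all $n\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The lift $\tilde a$ projects injectively to $\Sigma$, so it crosses at most $i(a,b)$ lifts of $b$. Now apply (O1).

(ii) After applying a deck transformation, we may assume that $\tau$ and $\sigma$ use the same $\tilde Y$. By (O2), changing the coordinate on either line changes $\tau(a)-\tau(b)$ by at most $1$. By (O1), so does changing the lift of $a$ or the lift of $b$.

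(iii) The terms are defined by Lemma~\ref{lem:cross}. Suppose that $|\tau(a)-\tau(Z)|>4$. By (O1), there are three lifts $y^{-1}Z_0$, $Z_0$, $yZ_0$ of $Z$ that cross both $\tilde a$ and $\tilde Y$. We may assume that $\sigma$ is defined using $Z_0$, and we now work in its coordinates.

The geodesics $y^{-1}Z_0$ and $yZ_0$ lie on opposite sides of $Z_0$ and share no endpoint with it. So their endpoints bound two compact intervals, one in the left line of $Z_0$ and one in the right line. Each interval has length at most $1$, since otherwise the corresponding lift of $Z$ would cross its own unit translate. Each of $\tilde a$ and $\tilde Y$ has an endpoint in both intervals, so their slopes across $Z_0$ differ by at most $2$. Passing to the lifts used by $\sigma$ gives $|\sigma(a)-\sigma(Y)|\le4$.

(iv) Cut $\Hyp$ along all lifts of $Y$ and $\delta$, and consider the two pieces adjacent to $\tilde Y$. The left piece has an ideal point in the left line, namely an endpoint of any of its other sides. Likewise the right piece has an ideal point in the right line.

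Support $T_\delta^n$ in a thin collar of $\delta$, and take the lift that is the identity on the left piece away from the lifted collars. This lift commutes with $y$, and it equals $y^{\varepsilon n}$ on the right piece away from the lifted collars. Hence it fixes a point of the left line and moves a point of the right line by $\varepsilon n$. By (O2), it changes every slope by $\varepsilon n$ with error at most $2$. Passing to the chosen lift of $T_\delta^nb$ adds at most $1$ to the error.
\end{proof}

\begin{definition}
The \textbf{wall} of a twist function $\tau$ is the ordered pair $W=(W^-,W^+)$ with \textbf{sides}
\[
W^-=\{a\in X:\tau(a)\le0\},\qquad W^+=\{a\in X:\tau(a)\ge9\}.
\]
\end{definition}

We allow all twist functions at all curves of $\Yb$, so the family of walls is invariant under $\PMCG(\Sigma)$.

\begin{proposition}[Walls do not cross]\label{prop:nocross}
For any two walls $U$ and $V$, some side of $U$ is disjoint from some side of $V$.
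\end{proposition}

\begin{proof}
Let $U$ and $V$ come from twist functions $\tau$ at $Y$ and $\sigma$ at $Z$. If $Y=Z$, then Lemma~\ref{lem:twist}(ii) shows that $U^+\cap V^-$ and $U^-\cap V^+$ cannot both be nonempty.

If $Y\ne Z$, then Lemma~\ref{lem:twist}(iii) gives $X=X_1\cup X_2$, where $\tau$ varies by at most $8$ on $X_1$ and $\sigma$ varies by at most $8$ on $X_2$. So one side of $U$ misses $X_1$ and one side of $V$ misses $X_2$. These two sides are disjoint.
\end{proof}

\section{Constructing quasimorphisms}

For walls $U$ and $V$, write $U<V$ if $U^+\cup V^-=X$. This implies $U^-\subset V^-$. A \textbf{chain from $A$ to $B$}, where $A,B\subset X$, is a sequence of walls $W_1<\dots<W_n$ with $A\subset W_i^-$ and $B\subset W_i^+$ for all $i$. Let $N(A,B)$ be the supremum of the lengths $n\ge0$ of such chains. We abbreviate $\{a\}$ to $a$ and $\{b,c\}$ to $bc$.

\begin{lemma}\label{lem:count}
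For all arcs $a,b,c$, the number $N(a,b)$ is finite and
\[
-2\ \le\ N(a,b)-N(a,bc)-N(ac,b)\ \le\ 1.
\]
\end{lemma}

\begin{proof}
\emph{Cutting a chain.} In a chain from $a$ to $b$, let $W_j$ be the first wall with $c\notin W_j^+$, if there is one. Then $c\in W_i^+$ for $i<j$ and $c\in W_i^-$ for $i>j$. Discarding $W_j$ gives
\begin{equation}\label{eq:cut}
N(a,b)\le N(a,bc)+N(ac,b)+1\le N(a,c)+N(c,b)+1.
\end{equation}

\emph{Finiteness.} We show by induction that $N(a,b)\le i(a,b)$. If $i(a,b)=0$, this follows from Lemma~\ref{lem:twist}(i). Otherwise we use the usual surgery of arcs (compare \cite{Hat91}): follow $a$ from $p$ until it first meets $b$, and then follow $b$ to $q$. Pushing this path toward the inside of its corner gives an arc $b'$ with $i(b',b)=0$ and $i(a,b')<i(a,b)$. By \eqref{eq:cut}, $N(a,b)\le N(a,b')+1\le i(a,b)$.

\emph{Joining two chains.} Let $U_1<\dots<U_m$ be a chain from $a$ to $bc$, and let $V_1<\dots<V_n$ be a chain from $ac$ to $b$. We must show that $N(a,b)\ge m+n-2$. Both are chains from $a$ to $b$, so we may assume that $m,n\ge2$, and it is enough to prove that $U_{m-1}<V_2$. If this fails, some arc $d$ lies in neither $U_{m-1}^+$ nor $V_2^-$. Then $d$ lies in $U_m^-$ and in $V_1^+$, and we have
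\[
a\in U_m^-\cap V_1^-,\quad b\in U_m^+\cap V_1^+,\quad c\in U_m^+\cap V_1^-,\quad d\in U_m^-\cap V_1^+.
\]
This contradicts Proposition~\ref{prop:nocross}.
\end{proof}

Set $Q(a,b)=N(a,b)-N(b,a)$. This function is antisymmetric and invariant under $\PMCG(\Sigma)$. Given three arcs $a,b,c$, put $L_a=N(a,bc)-N(bc,a)$, and define $L_b$ and $L_c$ in the same way. Applying Lemma~\ref{lem:count} to $N(a,b)$ and to $N(b,a)$ shows that $Q(a,b)$ is within $3$ of $L_a-L_b$. Summing around the triangle, we get
\begin{equation}\label{eq:triangle}
|Q(a,b)+Q(b,c)+Q(c,a)|\le9.
\end{equation}
Now fix an arc $a$ with $i(a,\gamma)=1$, and define
\[
F\colon\PMCG(\Sigma)\to\Z,\qquad F(g)=Q(a,ga).
\]

\begin{proposition}\label{prop:qm}
The function $F$ is an antisymmetric quasimorphism of defect at most $9$. Suppose that $g\gamma=\gamma$ and $g\beta=T_\gamma^n\beta$, where $\beta$ is a curve crossing $\gamma$ and $n\ge0$. Then $F(g)\ge n/9-2$, and $F(g)=0$ if $n=0$.
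\end{proposition}

\begin{proof}
We have $F(g^{-1})=Q(ga,a)=-F(g)$, and the bound on the defect is \eqref{eq:triangle} for the arcs $a$, $ga$, $gha$.

Now let $g$ be as in the statement, and let $\tau$ be a twist function at $Y\in\Yb$. If $Y\ne\gamma$, then $\gamma$ crosses $Y$. Since $i(a,\gamma)=i(ga,\gamma)=1$, Lemma~\ref{lem:twist}(i) puts both $\tau(a)$ and $\tau(ga)$ within $2$ of $\tau(\gamma)$. Thus
\[
|\tau(ga)-\tau(a)|\le4\qquad\text{if }Y\ne\gamma.
\]
If $Y=\gamma$, then $\tau\circ g$ is also a twist function at $\gamma$. By Lemma~\ref{lem:twist}(ii), $\tau(ga)-\tau(a)$ is within $4$ of $\tau(g\beta)-\tau(\beta)$, which is within $3$ of $n$ by Lemma~\ref{lem:twist}(iv). Thus
\[
|\tau(ga)-\tau(a)-n|\le7\qquad\text{if }Y=\gamma.
\]
No twist function decreases by as much as $9$ from $a$ to $ga$, so $N(ga,a)=0$. If $n=0$, then $N(a,ga)=0$ for the same reason.

Finally, take $\tau$ at $\gamma$ with $\tau(a)=0$, so that $\tau(ga)\ge n-7$. The walls $(\{\tau\le9\ell-9\},\{\tau\ge9\ell\})$, for integers $1\le\ell\le(n-7)/9$, form a chain from $a$ to $ga$. Hence $F(g)=N(a,ga)\ge n/9-2$.
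\end{proof}

This gives an explicit finite-type counterpart of \cite[Lemma 6.2]{Dom22}.

\begin{corollary}\label{cor:bound}
Let $g$ be a product of $k\ge1$ commutators in $\PMCG(\Sigma)$. If $g\gamma=\gamma$ and $g\beta=T_\gamma^n\beta$ for some curve $\beta$ crossing $\gamma$, then $|n|\le324k$.
\end{corollary}

\begin{proof}
Since $g$ commutes with $T_\gamma$, replacing $g$ by $g^{-1}$ replaces $n$ by $-n$. So we may assume that $n\ge0$. Then $n/9-2\le F(g)\le9(4k-1)$ by Proposition~\ref{prop:qm} and \eqref{eq:comm}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

We return to an arbitrary infinite-type surface $S$ and fix a point $x$ in its interior. A sequence of pairs of curves $(\gamma_j,\beta_j)$ in $S$ is \textbf{admissible} if $i(\gamma_j,\beta_j)>0$, each $\gamma_j$ separates $x$ from some end of $S$, and every compact set meets only finitely many of the sets $\gamma_j\cup\beta_j$. We let $R_j$ be compact regular neighborhoods of these sets, thin enough that every compact set meets only finitely many $R_j$.

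We prove the following more precise form of Theorem~\ref{thmA}. It applies in particular to the infinite products of twists in \cite[Theorem 6.1]{Dom22}, and it makes no assumption on the number of ends.

\begin{theorem}\label{thm:explicit}
Let $(\gamma_j,\beta_j)$ be admissible, and let $(n_j)$ be an unbounded sequence of integers. Suppose that $f\in G$ satisfies $f(\gamma_j)=\gamma_j$ and $f(\beta_j)=T_{\gamma_j}^{n_j}(\beta_j)$, up to isotopy, for all $j$. Then $f\notin[G,G]$.
\end{theorem}

The next lemma moves the problem to a finite-type surface.

\begin{lemma}\label{lem:transfer}
Let $(\gamma_j,\beta_j)$ be admissible, and let $f$ be a product of $k$ commutators in $G$. For each $j$, let $f_j$ be a homeomorphism supported in $R_j$ that agrees with $f$ on the isotopy classes of $\gamma_j$ and $\beta_j$. Then for every large $j$ there are
\begin{enumerate}[(i)]
\item an open subsurface $\Sigma\supset R_j$ of finite type with $\chi(\Sigma)<0$, in which $\gamma_j$ separates two punctures and crosses $\beta_j$, and
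\item a product $g$ of $k$ commutators in $\PMCG(\Sigma)$ that agrees with $f_j$ on the isotopy classes of $\gamma_j$ and $\beta_j$ in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $f$ by $w=[u_1,u_2]\cdots[u_{2k-1},u_{2k}]$, where the $u_i$ are homeomorphisms representing elements of $G$. After an isotopy of each $u_i$, we may assume that they all fix $x$. Choose a curve $\eta$ through $x$, and let $j$ be so large that $R_j$ misses $\eta\cup w^{-1}(\eta)$.

For $\alpha\in\{\gamma_j,\beta_j\}$, the curves $w(\alpha)$ and $f_j(\alpha)$ are isotopic in $S$ and miss $\eta$. They are not isotopic to $\eta$, because $w(\gamma_j)$ and $w(\beta_j)$ both miss $\eta$ but have positive intersection number with each other. By (S2), there is an isotopy from $w(\alpha)$ to $f_j(\alpha)$ that avoids $x$.

Let $C$ be a compact set containing $x$ and the images of $R_j$ under all words of length at most $4k$ in the $u_i^{\pm1}$. By (S1), there are compactly supported homeomorphisms $u_i'$ that agree with $u_i$ on $C$. They fix $x$, and $g=[u'_1,u'_2]\cdots[u'_{2k-1},u'_{2k}]$ agrees with $w$ on $R_j$.

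Choose a compact connected subsurface $K$ that contains the supports of the $u_i'$, and such that $K\setminus\partial K$ contains $x$, $R_j$ and the images of the two isotopies. Put $\Sigma=K\setminus(\partial K\cup\{x\})$. Each $u_i'$ preserves $K$ and fixes $\partial K\cup\{x\}$ pointwise, so it defines an element of $\PMCG(\Sigma)$. This proves (ii).

The side of $\gamma_j$ in $S$ that does not contain $x$ has noncompact closure, so it contains a component of $\partial K$. Hence $\gamma_j$ separates the puncture $x$ from another puncture of $\Sigma$. The curves $\gamma_j$ and $\beta_j$ cannot be made disjoint in $\Sigma$, since they cannot be made disjoint in $S$. In particular, they are essential and nonperipheral in $\Sigma$, and $\Sigma$ is not an annulus, so $\chi(\Sigma)<0$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Suppose that $f$ is a product of $k\ge1$ commutators. Apply Lemma~\ref{lem:transfer} with $f_j=T_{\gamma_j}^{n_j}$, and then Corollary~\ref{cor:bound}. We get $|n_j|\le324k$ for all large $j$, a contradiction.
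\end{proof}

It remains to find the curves.

\begin{lemma}\label{lem:exist}
There is an admissible sequence with $i(\gamma_j,\beta_j)=2$ and with the $R_j$ pairwise disjoint.
\end{lemma}

\begin{proof}
By induction along an exhaustion, it is enough to find one suitable pair outside a given compact connected subsurface $C$ containing $x$ and $\partial S$. One of the finitely many components of $S\setminus C$ has infinite type. Cutting it along paths that join its boundary circles, we obtain an infinite-type subsurface $U$ that is closed in $S$, misses $C$ and has one boundary circle.

The surface $U$ has infinite genus or infinitely many ends. So some curve $\gamma$ cuts $U$ into two pieces, where the piece containing $\partial U$ has a handle or at least two ends, and the other piece has infinite type. Then $\gamma$ separates $x$ from an end. Each piece contains a simple path with both endpoints on $\gamma$ that is either nonseparating or separates two ends. Choose these two paths with the same endpoints. Their union $\beta$ meets $\gamma$ twice and forms no bigon with it, so $i(\gamma,\beta)=2$.
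\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take the sequence from Lemma~\ref{lem:exist}. The mapping class $f=\prod_{j\ge1}T_{\gamma_j}^{\,j}$ is the limit of its partial products, so it lies in $G$. By Theorem~\ref{thm:explicit}, it does not lie in $[G,G]$.
\end{proof}

\section{Divisible subgroup of the abelianization}\label{sec:div}

Following \cite[Section 8]{Dom22}, which adapts an idea of Bogopolski and Zastrow \cite{BZ12}, we obtain divisible classes from infinite products whose individual factors lie in $[G,G]$. Dehn twists need not lie in $[G,G]$ when the genus is small, so we first find a substitute that works in every genus.

\subsection{A product of commutators detected by $F$}

Fix $m=1000$. For a separating curve $\gamma$ and a curve $\beta$ with $i(\gamma,\beta)=2$, put
\[
h=h(\gamma,\beta)=T_\gamma^m\,T_\beta^m\,(T_\gamma T_\beta)^{-m}.
\]
This element lies in the commutator subgroup of $\langle T_\gamma,T_\beta\rangle$.

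\begin{lemma}\label{lem:h}
Let $\Sigma$, $\gamma$ and $F$ be as in Proposition~\ref{prop:qm}, and let $i(\gamma,\beta)=2$. Then $F(h)\ge55$.
\end{lemma}

\begin{proof}
We first show that $F(T_\delta^m)\ge-18$ for every curve $\delta$. Write $g=T_\delta^m$, and choose an arc $b$ with $i(b,\delta)\le1$. Let $\tau$ be a twist function at $Y\in\Yb$. If $\delta$ crosses $Y$, then $\tau(b)$ and $\tau(gb)$ are both within $2$ of $\tau(\delta)$ by Lemma~\ref{lem:twist}(i). Otherwise $\tau(gb)\ge\tau(b)-3$ by Lemma~\ref{lem:twist}(iv). Hence $N(gb,b)=0$, and so $Q(b,gb)\ge0$. Using \eqref{eq:triangle} twice, we get
\[
F(g)\ge Q(a,b)+Q(b,gb)+Q(gb,ga)-18=Q(b,gb)-18\ge-18.
\]

Now write $T_\gamma T_\beta T_\delta=M$ as in (S3). The multitwist $M$ fixes $\gamma$, $\beta$ and $\delta$, so it commutes with their twists, and
\[
h=(M^{-m}T_\gamma^m)\,T_\beta^m\,T_\delta^m.
\]
Proposition~\ref{prop:qm} gives $F(M^{-m}T_\gamma^m)\ge109$. Therefore $F(h)\ge109-18-18-2\cdot9=55$.
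\end{proof}

\subsection{Proof of Theorem \ref{thmC}}\label{sec:proofC}

Take the sequence from Lemma~\ref{lem:exist}, and let $h_j=h(\gamma_j,\beta_j)$, supported in $R_j$. Since the $R_j$ are disjoint, we have a homomorphism
\[
\Phi\colon\Z^{\N}\to H_1(G;\Z),\qquad (n_j)\mapsto\Big[\prod_jh_j^{n_j}\Big].
\]
Each $h_j$ lies in $[G,G]$, so $\Phi$ vanishes on the group $E_0$ of finitely supported sequences.

\begin{lemma}\label{lem:kernel}
Every sequence in the kernel of $\Phi$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $\prod_jh_j^{n_j}$ is a product of $k\ge1$ commutators. For large $j$ with $n_j\ne0$, take $\Sigma$ and $g$ from Lemma~\ref{lem:transfer} with $f_j=h_j^{n_j}$, and let $F$ be the quasimorphism for $\Sigma$ and $\gamma_j$. The element $h_j^{-n_j}g$ fixes $\gamma_j$ and $\beta_j$, so $F$ vanishes on it by Proposition~\ref{prop:qm}. Since $F(h_j)\ge10$ by Lemma~\ref{lem:h}, inequality \eqref{eq:comm} gives
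\[
36k\ge|F(g)|\ge|F(h_j^{n_j})|-9\ge10|n_j|-9(|n_j|-1)-9=|n_j|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $E\le\Z^{\N}$ consist of the sequences $(n_j)$ such that each positive integer divides $n_j$ for all large $j$. The quotient $E/E_0$ is divisible and torsion-free, so it is a vector space over $\Q$. It has cardinality $2^{\aleph_0}$, since $E$ contains every sequence with $n_j\in\{0,j!\}$ and $E_0$ is countable. Thus $E/E_0\cong\oplus_{2^{\aleph_0}}\Q$. A bounded sequence in $E$ lies in $E_0$, so by Lemma~\ref{lem:kernel} the map $\Phi$ embeds $E/E_0$ in $H_1(G;\Z)$.

Every abelian group is the direct sum of a rational vector space $V$, a divisible torsion group, and a group with no nonzero divisible subgroup \cite[Theorems 21.3 and 23.1]{Fuc70}. All divisible subgroups of the sum of the last two are torsion. In the case of $H_1(G;\Z)$, the divisible torsion-free subgroup $\Phi(E)$ projects injectively to $V$, so $\dim V\ge2^{\aleph_0}$. Equality holds because $|G|\le2^{\aleph_0}$.
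\end{proof}

\section{Torelli group}

The \textbf{Torelli group} $\cI(S)$ consists of the mapping classes that act trivially on $H_1(S;\Z)$. It is closed and contains all twists about separating curves. By \cite{AGK19}, it is topologically generated by compactly supported elements, so $\cI(S)\le G$. We only need to correct $h$ by one commutator.

\begin{proof}[Proof of Theorem \ref{thmD}]
With $\gamma$, $\beta$ and $h$ as in Section~\ref{sec:div}, put $s_i=T_\beta^iT_\gamma T_\beta^{-i}$. These are twists about separating curves, and $h=s_0^m(s_0s_1\cdots s_{m-1})^{-1}$. Let $w=\prod_{i=0}^{m-1}s_i^{\,m-1-i}$. Conjugation by $T_\beta$ sends $s_i$ to $s_{i+1}$, so $[w,T_\beta]$ is a word in the $s_i$ with the same exponent sums as $h$. Hence
\[
h'=h\,[w,T_\beta]^{-1}\in[\cI(S),\cI(S)].
\]
In the setting of Lemma~\ref{lem:h}, inequality \eqref{eq:comm} gives $F(h')\ge55-27-9\ge10$.

Now use $h_j'$ in place of $h_j$ in Section~\ref{sec:proofC}. The infinite products lie in $\cI(S)$, so we obtain a homomorphism $\Z^{\N}\to H_1(\cI(S);\Z)$ that vanishes on $E_0$. Since $\cI(S)\le G$, the proof of Lemma~\ref{lem:kernel} shows that its kernel consists of bounded sequences. The proof of Theorem~\ref{thmC} used only these two properties of $\Phi$.
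\end{proof}

\end{document}
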